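# Standard errors for particle filters with systematic and stratified resampling, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the error of a particle filter can be assessed by cutting its final array of particles into consecutive batches and treating the batches as independent replicates. The resulting $t$-interval has asymptotically exact coverage under systematic, stratified and multinomial resampling, and the variance estimate is consistent when the number of batches grows. It needs neither a genealogy nor a lag. For mixing models the convergence is uniform over all time horizons. A variant estimates the variance of the log-likelihood when the horizon is proportional to the number of particles.

## 1. Introduction

Let $X_1,X_2,\dots$ be a Markov chain observed through conditionally independent variables $Y_1,Y_2,\dots$. A particle filter [16] with $m$ particles returns an estimate $\hat\psi_T$ of $\psi_T=E[\psi(X_T)\mid Y_1,\dots,Y_T]$ and an estimate $\hat Z_T$ of the likelihood $Z_T$. One would like the same run to report how accurate these estimates are. Chan and Lai [5] achieved this for $\hat\psi_T$ by grouping the final particles according to their first-generation ancestors. Their estimate has since been extended to likelihoods [20], adaptive algorithms [11], backward sampling [18] and general second-order averages [4]. Lagged versions [21, 23] prevent its collapse when few ancestors survive.

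This theory leaves three gaps. First, it assumes multinomial resampling or conditionally independent offspring counts, whereas practitioners commonly use systematic [3] or stratified [19] resampling. For these schemes the Chan–Lai estimate is inconsistent (Section 2.3), and we know of no proved replacement. Systematic resampling can itself fail on unfavorably ordered input [9, 13], and the central limit theorem of Flenghi and Jourdain [12] for stratified resampling rests on a conjecture after the first step. Second, the consistency theorems keep $T$ fixed, although filters are run for much longer than $m$ steps. Third, particle MCMC is tuned through the variance of $\log\hat Z_T$ with $m$ proportional to $T$ [1, 10], a regime that fixed-horizon results do not cover.

We address all three by applying batch means [15] to the *label* of the particles. Theorem 1 gives valid intervals and consistent standard errors for the three resampling schemes, with no mixing assumption. Theorem 2 shows that under mixing they are valid uniformly in $T$. Theorem 3 treats $\log\hat Z_T$ for $T=O(m)$. The results are stated in Section 2 and proved in Sections 3 and 4, together with the asymptotic normality that they require.

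The idea of batching an ordered population is due to Weigel, Barash, Shchur and Janke [24], who proposed it for population annealing on heuristic and numerical grounds; see also [14]. Our contribution is the limit theory. The difficulty is that under the low-variance schemes distinct families are dependent, and under systematic resampling all offspring counts are driven by a single uniform variable. Lemma 1 overcomes this by moving weight from one side of a group of particles to the other. The move randomizes the offspring of the group and leaves the rest of the array unchanged.

## 2. Standard error estimation by batches

### 2.1. Fixed horizon

The observations are treated as fixed. Let $q_1$ be a law on a measurable space $E_1$, let $q_t$ be a Markov kernel from $E_{t-1}$ to $E_t$, and let $w_t:E_t\to(0,1]$ be measurable. Bounded positive weights can always be rescaled to this range. Put
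$$\pi_1=q_1,\qquad \zeta_t=1/\pi_t(w_t),\qquad \hat\pi_t(g)=\zeta_t\pi_t(w_tg),\qquad \pi_{t+1}=\hat\pi_tq_{t+1}.$$
The targets are $\psi_T=\hat\pi_T(\psi)$ and $Z_T=(\zeta_1\cdots\zeta_T)^{-1}$. In the bootstrap filter, $q_t$ is the kernel of the hidden chain and $w_t$ is proportional to the density of $Y_t$. Other proposals are covered by taking the state to be a pair of consecutive states or the whole path. We regard $q_1$ as a kernel from a one-point space $E_0$. Stage $t$ of the algorithm has three steps.

*Propagation.* Draw $X_t^i$ from $q_t(\hat X_{t-1}^i,\cdot)$, independently for $1\le i\le m$.

*Weighting.* Put $\bar w_t=m^{-1}\sum_iw_t(X_t^i)$ and $\omega_t^i=w_t(X_t^i)/\bar w_t$. Divide $(0,m]$ into consecutive intervals of lengths $\omega_t^1,\dots,\omega_t^m$, called *tiles*.

*Resampling.* Place $m$ points in $(0,m]$. They are i.i.d. uniform for multinomial resampling, $k-U^k$ for stratified resampling, and $k-U$ for systematic resampling. Here $1\le k\le m$, and $U,U^k$ are fresh independent uniforms on $(0,1)$. Let $\#_t^i$ be the number of points in tile $i$. Form $\hat X_t^1,\dots,\hat X_t^m$ by listing $\#_t^1$ copies of $X_t^1$, then $\#_t^2$ copies of $X_t^2$, and so on.

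This is the order produced by the usual linear-time implementations; the particles are neither shuffled nor sorted. The estimates are $\hat\psi_T=m^{-1}\sum_i\omega_T^i\psi(X_T^i)$ and $\hat Z_T=\bar w_1\cdots\bar w_T$. For $K\ge2$, define the batches $I_j=\{i:(j-1)m/K<i\le jm/K\}$ and
$$D_j=\frac Km\sum_{i\in I_j}\omega_T^i[\psi(X_T^i)-\hat\psi_T],\qquad \widehat{\rm se}^{\,2}=\frac1{K(K-1)}\sum_{j=1}^KD_j^2. \tag{2.1}$$

For stratified and systematic resampling we need a smoothness condition, of the kind used in [12].

**(A)** For each $t<T$, the law of $w_t$ under $q_t(x,\cdot)$ has a nonzero absolutely continuous part for all $x$ in a set of positive $\pi_{t-1}$-measure.

For example, (A) holds for a bootstrap filter on $\mathbb R^d$ with transition densities and nonconstant real-analytic weights. This includes the usual linear Gaussian and stochastic volatility models.

**Theorem 1.** *Suppose that $w_T\psi$ is bounded. Let the resampling be multinomial, or let it be stratified or systematic and assume (A). Then $\sqrt m(\hat\psi_T-\psi_T)\Rightarrow N(0,\sigma_T^2)$, with $\sigma_T^2$ given by (3.8). Moreover:*

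*(i) If $K$ is fixed and $\sigma_T>0$, then $(\hat\psi_T-\psi_T)/\widehat{\rm se}$ converges in law to Student's distribution with $K-1$ degrees of freedom.*

*(ii) If $K\to\infty$ and $K=o(m^{1/5})$, then $m\,\widehat{\rm se}^{\,2}\to\sigma_T^2$ in probability.*

### 2.2. Extension to all horizons and to the likelihood

Let $Q_{t,t}$ be the identity and $Q_{s,t}\varphi=\zeta_sw_s\,q_{s+1}Q_{s+1,t}\varphi$ for $s<t$, so that $\pi_sQ_{s,t}=\pi_t$. Write $\|\cdot\|$ for the supremum norm. Call a law *$\kappa$-smooth* if it is at least $\kappa$ times a probability law with Lebesgue density bounded by $1/\kappa$.

**(B)** There is $\kappa\in(0,1/2)$ such that, for all $s\le t$ and bounded $\varphi$,
$$w_t\ge\kappa,\qquad \kappa\le Q_{s,t}1\le\kappa^{-1},\qquad \|Q_{s,t}(\varphi-\pi_t\varphi)\|\le\kappa^{-1}(1-\kappa)^{t-s}\|\varphi\|. \tag{2.2}$$
For stratified and systematic resampling, the law of $w_t$ under $q_t(x,\cdot)$ is also $\kappa$-smooth for all $t$ and $x$.

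Condition (2.2) is the classical stability property. It holds when the weights are bounded below and $q_t(x,\cdot)\ge\varepsilon q_t(x',\cdot)$ for all $t,x,x'$ [8, Chapter 4]. For instance, take a chain on the circle with transition density between two positive constants, observed with von Mises noise. Then (B) holds with one $\kappa$ for every observation sequence.

Let $t_{K-1,\alpha}$ be the two-sided critical value of Student's distribution at level $\alpha$.

**Theorem 2.** *Assume (B) and use any of the three schemes. Let $K=K_m\ge2$ satisfy $K=o(m^{1/5})$. For all $a>0$ and $\alpha\in(0,1)$,*
$$\lim_{m\to\infty}\ \sup\Big|P\big\{|\hat\psi_T-\psi_T|\le t_{K-1,\alpha}\,\widehat{\rm se}\big\}-(1-\alpha)\Big|=0,$$
*where the supremum is over all $T\ge1$ and all $\psi$ with $\|\psi\|\le1$ and $\sigma_T\ge a$. If $K\to\infty$, then for every $\varepsilon>0$,*
$$\lim_{m\to\infty}\ \sup_{T\ge1,\ \|\psi\|\le1}P\{|m\,\widehat{\rm se}^{\,2}-\sigma_T^2|>\varepsilon\}=0.$$
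*Both limits are uniform over models that satisfy (B) with the same $\kappa$.*

For the likelihood, fix $K\ge2$ and $L\ge1$. Consider the epochs $[s,s+L]$ with $s=1,1+L,1+2L,\dots$ and $s+L\le T$. Let $\nu_{s,j}$ be $K/m$ times the number of particles at stage $s+L$ whose ancestor at stage $s$ has its label in $I_j$. Because the order is preserved, this requires following only $K-1$ batch boundaries. Put $\iota=1$ for multinomial resampling and $\iota=0$ otherwise, and define
$$\hat v_L=\sum_s\Big\{\frac1{K(K-1)}\sum_{j=1}^K(\nu_{s,j}-1)^2-\frac{\iota L}m\Big\}. \tag{2.3}$$

**Theorem 3.** *Assume (B), use any of the three schemes, and fix $a>0$. Let $v=v_{T,m}$ be given by (4.2).*

*(i) If $T=T_m\le am$ and $v\to v_\infty$, then $\log(\hat Z_T/Z_T)\Rightarrow N(-v_\infty/2,v_\infty)$.*

*(ii) With $C$ depending only on $\kappa$ and $K$,*
$$\limsup_{m\to\infty}\ \sup_{T\le am}E|\hat v_L-v|\le Ca/\sqrt L.$$

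Thus $\hat v_L$ is consistent if $L\to\infty$ slowly enough. When $v_\infty>0$, the interval $\log\hat Z_T+\hat v_L/2\pm z\sqrt{\hat v_L}$, with $z$ the normal critical value, then has asymptotically exact coverage for $\log Z_T$. For multinomial resampling, part (i) is due to Bérard, Del Moral and Doucet [1].

### 2.3. An example

Let $T=2$, let $q_1$ be uniform on $(0,1)$, and let $w_1(x)=x$. Let $q_2$ be the identity kernel and $w_2=1$. Take $\psi=3$ on $(0,1/2)$ and $\psi=-1$ elsewhere, so that $\psi_2=0$. The Chan–Lai variance estimate is $m^{-1}\sum_i(\#_1^i)^2[\psi(X_1^i)-\hat\psi_2]^2$.

In the limit described in Section 3.3, the tile lengths $\omega^i=2X^i$ are i.i.d. Put $\eta_i=(\#^i-\omega^i)\psi(X^i)$. By Lemma 5 the Chan–Lai estimate converges to $8/3+E\eta_0^2$, whereas (3.8) gives
$$\sigma_2^2=8/3+E\eta_0^2+2\sum_{h\ge1}E\eta_0\eta_h.$$
Under systematic resampling, $\#^i-\omega^i=\Phi_{i-1}-\Phi_i$, where $\Phi_i$ is the position of the right end of tile $i$ modulo the lattice of points. The $\Phi_i$ are i.i.d. uniform and independent of the $\psi(X^i)$. Hence $E\eta_0^2=5/6$, $E\eta_0\eta_1=-1/12$, and the other terms vanish. The Chan–Lai estimate tends to $7/2$, but $\sigma_2^2=10/3$.

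Under stratified resampling, the conditional covariance of two counts is minus the product of their overlaps with a common stratum. Since $E[\psi(X)\min(\omega,u)]=u-3u^2/4>0$ for $0<u\le1$, the sum of the cross terms is again negative.

## 3. Martingales and proof of Theorem 1

The assumptions of Theorem 1 are in force in this section, and $C$ denotes constants that do not depend on $m$. Let $\mathcal F_t$ be generated by the algorithm up to and including the resampling at stage $t$. Let $\Omega_t$ be the event that $\zeta_s\bar w_s\ge1/2$ for all $s\le t$; on it the $\omega_t^i$ are bounded by a constant.

### 3.1. A martingale representation along the array

For bounded $f,g$ on $E_t$, define the propagation and resampling errors
$$\xi_i=f(X_t^i)-q_tf(\hat X_{t-1}^i),\qquad \eta_i=(\#_t^i-\omega_t^i)g(X_t^i).$$
Their partial sums are $M_t(f;k)=\sum_{i\le k}\xi_i$ and $R_t(g;k)=\sum_{i\le k}\eta_i$. Put $N_t(k)=\sum_{i\le k}\#_t^i$. Labels $k_s,\dots,k_T$ form a *forward chain* if $k_{t+1}=N_t(k_t)$, and a *backward chain* if $k_t$ is the parent of $k_{t+1}$.

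Given a bounded $\varphi$ on $E_T$, put $f_t=Q_{t,T}\varphi$, $g_t=q_{t+1}f_{t+1}$ and $H_t=\prod_{r=s}^t\zeta_r\bar w_r$. Then $\pi_t(f_t)=\hat\pi_t(g_t)=\pi_T(\varphi)$ and $\omega_t^ig_t(X_t^i)=f_t(X_t^i)/(\zeta_t\bar w_t)$. Telescoping gives
$$H_{T-1}\sum_{i\le k_T}\varphi(X_T^i)=\sum_{i\le k_s}f_s(X_s^i)+\sum_{t=s}^{T-1}H_t\big[R_t(g_t;k_t)+M_{t+1}(f_{t+1};k_{t+1})+e_t\big]. \tag{3.1}$$
Here $e_t=0$ for forward chains, and $|e_t|\le\|g_t\|\max_i\#_t^i$ for backward chains. This is the representation of [5], summed over an initial segment of the array.

### 3.2. Decoupling the offspring counts

Lemmas 1, 2, 5 and 6 concern stratified and systematic resampling only. For these schemes $|\#_t^i-\omega_t^i|\le2$.

Let $\Pi$ be the point process $\{k-U^k-V:k\in\mathbb Z\}$ in the stratified case and $\{k-V:k\in\mathbb Z\}$ in the systematic case, where $V$ is an independent uniform on $(0,1)$. It is stationary with intensity one. For $\mathbf a=(a_1,\dots,a_n)$, let $\Lambda_{\mathbf a}$ be the law of its counts in consecutive intervals of lengths $a_1,\dots,a_n$. The counts have means $a_i$. The marginal law of consecutive coordinates is $\Lambda$ of the corresponding subvector. Two such count vectors can differ only if a point falls between corresponding endpoints, so
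$$d_{TV}(\Lambda_{\mathbf a},\Lambda_{\mathbf a'})\le n\sum_i|a_i-a_i'|. \tag{3.2}$$

Fix $t<T$. By (A), there are $\kappa>0$ and a set $\Gamma_t$ with $\pi_{t-1}(\Gamma_t)>0$ such that the law of $w_t$ under $q_t(x,\cdot)$ is $\kappa$-smooth for $x\in\Gamma_t$. Call label $i$ *good* if $\hat X_{t-1}^i\in\Gamma_t$.

For an interval $J$ of labels, the $h$ labels on each side form its two *buffers*, which we require to lie in $\{1,\dots,m\}$. Let $n(J,h)$ be the smaller of the numbers of good labels in the two buffers. Let $\mathcal G(J,h)$ be generated by $\mathcal F_{t-1}$, $\bar w_t$, the particles $X_t^J$, and the pairs $(X_t^i,\#_t^i)$ with $i$ outside $J$ and its buffers. Let $\delta(J,h)$ be the total variation distance between $\Lambda_{\omega_t^J}$ and the conditional law of $\#_t^J$ given $\mathcal G(J,h)$.

**Lemma 1.** *There are $C$ and $\rho<1$, depending only on $\kappa$, such that $E[\delta(J,h)\mid\mathcal F_{t-1}]\le C\rho^{n(J,h)}$.*

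*Proof.* Condition on $\mathcal F_{t-1}$, and pair $n=n(J,h)$ good labels on the left with $n$ good labels on the right. Represent each paired weight as a mixture in which, with probability $\kappa$, it is drawn from a density bounded by $1/\kappa$. Record this event by an indicator.

Let $\mathcal G^*$ be generated by $\mathcal F_{t-1}$, the indicators, the sum of the two weights in each pair, and all unpaired particles. Then $\bar w_t$ is $\mathcal G^*$-measurable. So are the positions of all tiles outside $J$ and its buffers.

Call a pair *free* if both indicators equal one and the convolution of the two densities is at least $1/4$ at the observed sum. The sum lies in $[0,2]$, so each pair is free with probability at least $\kappa^2/2$, independently of the others. Given $\mathcal G^*$, the pairs are independent, and the left weight of a free pair has density at most $4/\kappa^2$ on $[0,1]$. Since $\bar w_t\le1$, the corresponding tile length, reduced modulo one, has density at most $b=8/\kappa^2$.

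A density on the circle bounded by $b$ has $L^2$ norm at most $\sqrt b$. Its Fourier coefficients at nonzero frequencies are bounded in modulus by some $r=r(b)<1$. Let $\Phi$ be the left end of the tiles of $J$, modulo one. If $n'$ pairs are free, Parseval's identity shows that the law of $\Phi$ given $\mathcal G^*$ is within $\sqrt b\,r^{n'-1}$ of uniform in total variation. Also
$$Er^{n'}\le[1-(1-r)\kappa^2/2]^n.$$

For systematic resampling, adjoin $U$ to $\mathcal G^*$. The counts outside the buffers become measurable. The counts in $J$ are determined by $\omega_t^J$ and $\Phi+U$, and would have law $\Lambda_{\omega_t^J}$ if $\Phi$ were uniform.

For stratified resampling, let $(\alpha,\beta]$ be the union of the tiles of $J$ and its buffers. Adjoin the $U^k$ for which $(k-1,k]\not\subset(\alpha,\beta]$. The outside counts again become measurable. If these $U^k$ are replaced by independent copies when computing $\#_t^J$, the preceding conclusion applies. The replacement changes nothing when the tiles of each buffer have total length at least one. This fails with probability at most $C\rho^n$, because each good label has weight at least $\kappa/2$ with probability at least $\kappa/2$.

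In both cases the enlarged $\sigma$-field contains $\mathcal G(J,h)$. Convexity of total variation completes the proof. ∎

For a single label, write $\mathcal G_i(h)$ and $\delta_i(h)$. Since the count has mean $\omega_t^i$ under $\Lambda$,
$$|E[\eta_i\mid\mathcal G_i(h)]|\le4\|g\|\,\delta_i(h). \tag{3.3}$$
Put $h^*=\lceil m^{1/3}\rceil$ and call $i$ *interior* if $h^*<i\le m-h^*$. The next two lemmas are proved in the Appendix.

**Lemma 2.** *For every $p$, $\sum_JE[1_{\Omega_{t-1}}\delta(J,h)]\le C_p\,mh^{-p}$. The sum is over the intervals $J$ of any one length, and $C_p$ does not depend on that length.*

**Lemma 3.** *For any of the three schemes, let $\|f\|,\|g\|\le1$ and $1\le K\le m$. Then*
$$\sum_{j=1}^KE\Big[1_{\Omega_t}\max_{I\subset I_j}\Big(\sum_{i\in I}\eta_i\Big)^4\Big]\le C(m^2/K+m^{4/3}),$$
*where $I$ ranges over intervals. The same bound holds for $\xi_i$, without the indicator.*

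We use three consequences, all in $L^4$ on $\Omega_t$. The maxima of $|M_t|$ and $|R_t|$ are $O(\sqrt m)$. Their oscillations over intervals of length $n$ are uniformly $O((nm)^{1/4}+m^{1/3})$. Finally, $\max_i\#_t^i=O(m^{1/3})$.

**Lemma 4.** *(i) For bounded $\varphi$, the following are $O_p(\sqrt m)$, uniformly in $k$:*
$$\sum_{i\le k}[\varphi(X_t^i)-\pi_t\varphi]\quad(t\le T),\qquad \sum_{i\le k}[\varphi(\hat X_t^i)-\hat\pi_t\varphi]\quad\text{and}\quad N_t(k)-k\quad(t<T).$$
*In particular $\zeta_t\bar w_t=1+O_p(m^{-1/2})$ and $P(\Omega_t)\to1$.*

*(ii) If $\pi_T\varphi=0$, then*
$$\max_k\Big|\sum_{i\le k}\varphi(X_T^i)-\mathcal L(k)\Big|=O_p(m^{2/5}),\qquad \mathcal L(k)=\sum_{t=1}^TM_t(f_t;k)+\sum_{t=1}^{T-1}R_t(g_t;k). \tag{3.4}$$

*Proof.* (i) Suppose inductively that $P(\Omega_{t-1})\to1$. Apply (3.1) with $s=1$, final stage $t$, backward chains and the function $\varphi-\pi_t\varphi$. Its first term is $M_1(f_1;k_1)$, and the $H_r$ are bounded above and below on $\Omega_{t-1}$. Lemma 3 gives the first assertion, and $\varphi=w_t$ gives $P(\Omega_t)\to1$. The other assertions follow from
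$$\sum_{i\le N_t(k)}\varphi(\hat X_t^i)=R_t(\varphi;k)+\bar w_t^{-1}\sum_{i\le k}(w_t\varphi)(X_t^i),$$
taking first $\varphi=1$ and using the bound on $\max_i\#_t^i$.

(ii) In the same identity $H_t=1+O_p(m^{-1/2})$. With probability tending to one, all backward chains satisfy $|k_t-k_T|\le n=\sqrt m\log^2m$. Replacing $k_t$ by $k_T$ therefore costs $O_p((nm)^{1/4})$. ∎

### 3.3. Averages along the array

A *word* is a finite, possibly empty, sequence of states. The *free evolution* of a word $\mathbf x$ over $E_t$ draws counts from $\Lambda_{\zeta_tw_t(\mathbf x)}$, lists the copies in order, and propagates them independently by $q_{t+1}$. By stationarity of $\Pi$, the descendants of any subword of consecutive letters themselves follow the free evolution.

Call a function $A$ on words *almost additive* if $A(\emptyset)=0$ and, for some constant $b$,
$$|A(\mathbf x\mathbf y)-A(\mathbf x)-A(\mathbf y)|\le b,\qquad |A(x)|\le b\ \text{ for single letters } x.$$
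Let $\mathcal P_tA(\mathbf x)$ be the mean of $A$ after one free step from $\mathbf x$. By the subword property, $\mathcal P_tA$ is again almost additive. The next lemma is proved in the Appendix.

**Lemma 5.** *(i) Fix $\ell$ and put $J_i=\{i+1,\dots,i+\ell\}$. Let $F_i(\mathbf x,\mathbf n)$ be $\mathcal F_{t-1}$-measurable functions of $\ell$ states and $\ell$ counts, uniformly bounded when $\mathbf n$ ranges over a bounded set. Put $\bar F_i(\mathbf x)=\int F_i(\mathbf x,\mathbf n)\Lambda_{\zeta_tw_t(\mathbf x)}(d\mathbf n)$. Then*
$$\max_k\Big|\sum_{i\le k}[F_i(X_t^{J_i},\#_t^{J_i})-\bar F_i(X_t^{J_i})]\Big|=o_p(m).$$
*(ii) If $A$ is almost additive, then $\max_k|A(X_{t+1}^1\cdots X_{t+1}^k)-\mathcal P_tA(X_t^1\cdots X_t^k)|=o_p(m)$.*

For almost additive $A$ on words over $E_1$, Fekete's lemma shows that $n^{-1}EA(X_1^1\cdots X_1^n)$ is within $b/n$ of a limit $\mu_1(A)$. Put $\mu_t(A)=\mu_1(\mathcal P_1\cdots\mathcal P_{t-1}A)$. The functional $\mu_t$ is linear and monotone. It assigns the value $\pi_t(\varphi)$ to $A(\mathbf x)=\sum_i\varphi(x^i)$.

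**Lemma 6.** *If $A$ is almost additive, then $\max_k|A(X_t^1\cdots X_t^k)-k\mu_t(A)|=o_p(m)$.*

*Proof.* Lemma 5(ii) reduces the claim to $t=1$. There, cut the word into blocks of length $n$, apply the law of large numbers to the i.i.d. blocks, and let $n\to\infty$. ∎

We can now define the resampling variance. On windows indexed by $-d,\dots,d$, let
$$F=\eta_0'\sum_{|j|\le d}\eta_j',\qquad \eta_j'=[n^j-\zeta_tw_t(x^j)]g(x^j).$$
The sum $A_d$ of $\bar F$ over all windows of a word is almost additive. Put $\tau_{t,d}^2=\mu_t(A_d)$. Lemmas 4–6 give
$$\max_k\Big|\sum_{i\le k}\eta_i\sum_{|j-i|\le d}\eta_j-k\tau_{t,d}^2\Big|=o_p(m). \tag{3.5}$$
For $|j-i|>h$, the variable $\eta_j$ is $\mathcal G_i(h)$-measurable. Taking expectations on $\Omega_{t-1}$ and using (3.3) and Lemma 2, we obtain $|\tau^2_{t,d'}-\tau^2_{t,d}|\le C\|g\|^2/d$ for $d'>d$. Hence
$$\tau_t^2(g)=\lim_{d\to\infty}\tau_{t,d}^2$$
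exists and is a quadratic form bounded by $C\|g\|^2$. For multinomial resampling, define $\tau_t^2(g)=\hat\pi_t(g^2)-(\hat\pi_tg)^2$. For all schemes, put $\varsigma_t^2(f)=\pi_t(f^2)-\hat\pi_{t-1}((q_tf)^2)$.

### 3.4. Conditional normality and proof of Theorem 1

Write $\langle c\rangle=m^{-1}\sum_ic_i$ and $\mathbf i=\sqrt{-1}$. The next proof adapts the characteristic function method for random fields in [2, 6, 7].

**Lemma 7.** *Let $(c_i)$ and $(c_i')$ be deterministic, uniformly bounded sequences that change value $o(\sqrt m)$ times, and whose squares change value a bounded number of times. At stage $T$ take $c=0$. Then*
$$E\Big[\exp\Big\{\frac{\mathbf i}{\sqrt m}\sum_i(c_i\eta_i+c_i'\xi_i)\Big\}\Big|\mathcal F_{t-1}\Big]-e^{-\Sigma/2}\to0\quad\text{in }L^1,$$
*where*
$$\Sigma=\varsigma_t^2(f)\langle c'^2\rangle+\tau_t^2(g)\langle c^2\rangle+\iota(\hat\pi_tg)^2(\langle c^2\rangle-\langle c\rangle^2). \tag{3.6}$$

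*Proof.* For $c=0$, this follows from Lindeberg's theorem and Lemma 4(i). For multinomial resampling, condition next on the particles at stage $t$. Then $m^{-1/2}\sum c_i\eta_i$ is a normalized, centered sum of $m$ bounded i.i.d. variables, with variance
$$\frac1m\sum_i\omega_t^ic_i^2g^2(X_t^i)-\Big[\frac1m\sum_i\omega_t^ic_ig(X_t^i)\Big]^2.$$
Lemma 4(i) identifies this with the last two terms of (3.6), up to $o_p(1)$.

For the other schemes, we may set $c_i=0$ at labels that are not interior. For $0\le\lambda\le1$, put
$$z_j=\lambda c_j\eta_j+c_j'\xi_j,\qquad \Theta=m^{-1/2}\sum_jz_j,\qquad \phi(\lambda)=E[e^{\mathbf i\Theta}\mid\mathcal F_{t-1}].$$
Then $\phi'(\lambda)=\mathbf im^{-1/2}\sum_ic_iE[\eta_ie^{\mathbf i\Theta}\mid\mathcal F_{t-1}]$. Let $\Theta_{i,h}$ be $\Theta$ with the terms $|j-i|\le h$ removed; it is $\mathcal G_i(h)$-measurable. For fixed $d$, write
$$e^{\mathbf i\Theta}=\big(e^{\mathbf i\Theta}-e^{\mathbf i\Theta_{i,d}}\big)+\sum_{h=d}^{h^*-1}\big(e^{\mathbf i\Theta_{i,h}}-e^{\mathbf i\Theta_{i,h+1}}\big)+e^{\mathbf i\Theta_{i,h^*}}. \tag{3.7}$$
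The $h$th summand is $\mathcal G_i(h)$-measurable and at most $Cm^{-1/2}$ in modulus. By (3.3) and Lemma 2, the last two parts of (3.7) contribute to $\phi'$ a term whose $L^1$ norm on $\Omega_{t-1}$ is at most
$$C\sum_{h\ge d}h^{-2}+C\sqrt m\,(h^*)^{-2}\le C/d+o(1).$$
By Taylor's formula, the first part contributes
$$-E\Big[e^{\mathbf i\Theta}\frac1m\sum_ic_i\eta_i\sum_{|j-i|\le d}z_j\,\Big|\,\mathcal F_{t-1}\Big]+O(d^2m^{-1/2}).$$
The average inside the expectation is bounded. By Lemma 5(i), its terms $\eta_i\xi_j$ contribute $o_p(1)$, since $\eta_i'$ has mean zero under $\Lambda$. By (3.5), its remaining terms equal $\lambda\tau_{t,d}^2\langle c^2\rangle+o_p(1)$.

Thus $\phi'(\lambda)=-\lambda\tau_{t,d}^2\langle c^2\rangle\phi(\lambda)$, up to an error of $L^1$ norm at most $C/d+o(1)$ on $\Omega_{t-1}$, uniformly in $\lambda$. Integrate over $[0,1]$, use the case $c=0$ for $\phi(0)$, and let $d\to\infty$. ∎

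Since characteristic functions are bounded by one, the lemma also shows that $\tau_t^2(g)\ge0$.

*Proof of Theorem 1.* Take $\varphi=\zeta_Tw_T(\psi-\psi_T)$, so that $\pi_T\varphi=0$, and define
$$\sigma_T^2=\sum_{t=1}^T\varsigma_t^2(f_t)+\sum_{t=1}^{T-1}\tau_t^2(g_t). \tag{3.8}$$
Let $W_j=m^{-1/2}\sum_{i\in I_j}\omega_T^i[\psi(X_T^i)-\psi_T]$, and let $\tilde W_j$ be the increment of $m^{-1/2}\mathcal L$ over $I_j$. Then $\sqrt m(\hat\psi_T-\psi_T)=\sum_jW_j$. By Lemma 4, both $\max_j|W_j-\tilde W_j|$ and $\sum_j(W_j-\tilde W_j)$ are $O_p(m^{-1/10})$. The same lemma gives
$$m\,\widehat{\rm se}^{\,2}=\frac K{K-1}\sum_j\Big\{W_j-\frac{1+o_p(1)}K\sum_lW_l\Big\}^2, \tag{3.9}$$
with $o_p(1)$ uniform in $j$.

Since $\hat\pi_tg_t=0$, successive conditioning in Lemma 7 yields
$$E\exp\Big(\mathbf i\sum_jc_j\tilde W_j\Big)-\exp\Big(-\frac{\sigma_T^2}{2K}\sum_jc_j^2\Big)\to0. \tag{3.10}$$
This holds for fixed $K$ and fixed $c_j$. Hence the $W_j$ are asymptotically i.i.d. $N(0,\sigma_T^2/K)$, which proves normality and, by (3.9), part (i).

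For (ii), note that (3.10) also holds with $K=o(m^{1/5})$ and $c_j=\pm\lambda$, for any choice of signs depending on $m$. It therefore holds uniformly over the signs, and averaging over them gives
$$E\prod_j\cos(\lambda\tilde W_j)\to e^{-\lambda^2\sigma_T^2/2}.$$
By Lemma 3 and the Cauchy–Schwarz inequality, $\max_j|\tilde W_j|\to0$ in probability and $\sum_j\tilde W_j^2=O_p(1)$. Consequently $E\exp(-\lambda^2\sum_j\tilde W_j^2/2)\to e^{-\lambda^2\sigma_T^2/2}$ for every $\lambda$, so $\sum_j\tilde W_j^2\to\sigma_T^2$ in probability. Finally $\sum_j(W_j-\tilde W_j)^2=O_p(Km^{-1/5})=o_p(1)$, and (ii) follows from (3.9). ∎

## 4. Extensions and proofs of Theorems 2 and 3

Assume (B) and put $\varrho=1-\kappa$. In this section constants depend only on $\kappa$, on the norms of the functions involved, and on the parameters indicated. All limits and $O_p$ bounds are uniform over stages, models and functions with given bounds.

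### 4.1. Uniform versions of the lemmas

We now have $\kappa\le\zeta_t\bar w_t\le1/\kappa$, so $\Omega_t$ can be replaced by the whole space. Every label is good, so Lemma 2 follows directly from Lemma 1. The proofs of Lemmas 3, 5 and 7 use only these facts and the lemmas preceding them. It remains to make Lemmas 4 and 6 uniform.

*Lemma 4(i), with bounds in $L^4$.* Let $b_t$ be the supremum over $\|\varphi\|\le1$ of the $L^4$ norm of $\max_k|\sum_{i\le k}[\varphi(X_t^i)-\pi_t\varphi]|$. Apply (3.1) with $s=T-L$, backward chains and $\varphi-\pi_T\varphi$. Here $\pi_sf_s=0$ and $\|f_s\|\le\varrho^L/\kappa$. By Lemma 3, the maximum of the right side has $L^4$ norm at most
$$\kappa^{-1}\varrho^Lb_{T-L}+C_L\sqrt m.$$
Next apply (3.1) to the constant function $1$ with $k_t=m$. Since $Q_{s,T}1\ge\kappa$, Markov's inequality gives $P\{H_{T-1}<\kappa/2\}\le C_Lm^{-2}$. Using the trivial bound $2m$ on this event, we obtain
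$$b_T\le2\kappa^{-2}\varrho^Lb_{T-L}+C_L\sqrt m.$$
Choose $L$ so that $2\kappa^{-2}\varrho^L\le1/2$. For $T\le L$, the choice $s=1$ gives $b_T\le C_L\sqrt m$. Thus $\sup_Tb_T\le C\sqrt m$. The other assertions of (i) follow as before.

*Lemma 4(ii).* Now $\|f_t\|+\|g_t\|\le C\varrho^{T-t}$. Use (3.1) with $s=\max(1,T-\lceil C_0\log m\rceil)$, where $\varrho^{C_0\log m}\le1/m$. If $s>1$, its first term and the terms of $\mathcal L$ absent from (3.1) are $O_p(1)$.

By part (i), $\max_t|H_t-1|=O_p(m^{-1/2}\log m)$. Likewise $\max_t|k_t-k_T|=O_p(\sqrt m\log m)$, uniformly over backward chains. The remaining errors are those in the proof of Lemma 4(ii), weighted by the summable factors $\varrho^{T-t}$. Hence (3.4) holds uniformly.

To make Lemma 6 uniform, we show that most lines of descent die out.

**Lemma 8.** *There are $\varepsilon_L\to0$, depending only on $\kappa$, such that a single letter at any stage has descendants after $L$ free steps with probability at most $\varepsilon_L$.*

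*Proof.* Start at stage $s$ and put $g_r=q_{r+1}Q_{r+1,s+L}1\in[\kappa,1/\kappa]$. Let $\mathcal M_r$ be the sum of $g_r$ over the resampled word at stage $r$, for $s\le r<s+L$. This is a nonnegative martingale with mean at most $1/\kappa$.

We claim that, if the current word has length $n\in[1,a]$, the next increment has conditional variance at least some $c(a)>0$. After propagation, let $0=u_0<u_1<\dots<u_n$ be the endpoints of the tiles; note that $u_1\ge\kappa$.

In the stratified case, $V\in[1/4,3/4]$ with probability $1/2$. Fix such a $V$ and the points of all strata except the one containing $0$. The remaining point contributes $0$ with probability at least $1/4$. It contributes at least $\kappa$ with probability at least $\min(\kappa,1/4)$. This proves the claim.

In the systematic case, the first weight comes from its bounded density with probability $\kappa$. Each $u_j$ with $j\ge1$ then has density at most $2/\kappa$ modulo one. So, with conditional probability at least $1/2$, all these endpoints are farther than $\varepsilon=\kappa/(8a)$ from the integers. On this event the next value of $\mathcal M$ is constant for $V\in(0,\varepsilon)$ and constant for $V\in(1-\varepsilon,1)$. The two values differ by at least $\kappa$, because exactly one point crosses an endpoint, namely $u_0$. The claim follows again.

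Stop $\mathcal M$ when it first exceeds $\kappa a$, an event of probability at most $1/(\kappa^2a)$. Until then the length is at most $a$, so the stopped martingale is bounded by a constant $C(a)$. If the line survives without being stopped, its conditional variances sum to at least $(L-1)c(a)$. The survival probability is therefore at most
$$\frac1{\kappa^2a}+\frac{C(a)^2}{(L-1)c(a)}.$$
Let $L\to\infty$ and then $a\to\infty$. ∎

*Lemma 6.* Fix $L$. For $t\le L$, the original proof is uniform. For $t>L$, put $s=t-L$ and $A'=\mathcal P_s\cdots\mathcal P_{t-1}A$. Appending a letter to a word creates a defect in additivity only if that letter has descendants. Lemma 8 therefore gives
$$\Big|A'(x^1\cdots x^k)-\sum_{i\le k}A'(x^i)\Big|\le kb\,\varepsilon_L. \tag{4.1}$$
In particular, $\mu_t(A)=\mu_s(A')$ is within $b\varepsilon_L$ of $\int A'(x)\pi_s(dx)$. Apply Lemma 5(ii) $L$ times, then (4.1), then Lemma 4(i) at stage $s$. We obtain
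$$\max_k|A(X_t^1\cdots X_t^k)-k\mu_t(A)|\le2b\varepsilon_Lm+o_p(m).$$
Letting $L\to\infty$ proves the uniform version.

### 4.2. Proof of Theorem 2

Take arbitrary sequences of horizons, functions and models, indexed by $m$. By passing to subsequences, we may assume that $K$ is constant or tends to infinity. We may also assume that the contribution of stage $T-l$ to (3.8) converges for each $l$, counting it as zero if $l\ge T$.

Let $\tilde W_j^{(L)}$ retain only the last $L$ stages of $\tilde W_j$. Since $\|f_t\|+\|g_t\|\le C\varrho^{T-t}$, Lemma 3 and the Cauchy–Schwarz and Minkowski inequalities give
$$E\sum_j(\tilde W_j-\tilde W_j^{(L)})^2+E\Big[\sum_j(\tilde W_j-\tilde W_j^{(L)})\Big]^2\le C\varrho^{2L}.$$
The omitted part of (3.8) is also at most $C\varrho^{2L}$.

For fixed $L$, the uniform lemmas allow the proof of Theorem 1 to be applied to $\tilde W^{(L)}$. Let $L\to\infty$, and use the uniform versions of (3.4) and (3.9). The conclusions of Theorem 1 then hold along the subsequence, with variance $\lim\sigma_T^2$. When $K\to\infty$, the Student critical value tends to the normal one. Both assertions follow, since the sequences were arbitrary. ∎

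### 4.3. Proof of Theorem 3

Put $f_t=Q_{t,T+1}1$ and $g_t=q_{t+1}f_{t+1}$, and define
$$\gamma_t=\varsigma_t^2(f_t)+\tau_t^2(g_t),\qquad v=m^{-1}\sum_{t=1}^T\gamma_t. \tag{4.2}$$
For any random variable $\Xi$,
$$E[\Xi^2\mid\mathcal F]=2\lambda^{-2}\big(1-\operatorname{Re}E[e^{\mathbf i\lambda\Xi}\mid\mathcal F]\big)+O\big(\lambda^2E[\Xi^4\mid\mathcal F]\big).$$
Hence, by Lemma 3, the conditional second moment of a sum in Lemma 7 with boundedly many jumps differs from $\Sigma$ by $o(1)$ in $L^1$.

(i) Let $\mathcal Z_t=(\prod_{r\le t}\zeta_r\bar w_r)\,m^{-1}\sum_ig_t(\hat X_t^i)$. Then $\mathcal Z_0=1$, $\mathcal Z_T=\hat Z_T/Z_T$, and $\mathcal Z_t=\mathcal Z_{t-1}(1+\chi_t)$, where
$$\chi_t=\frac{M_t(f_t;m)+\zeta_t\bar w_tR_t(g_t;m)}{\sum_ig_{t-1}(\hat X_{t-1}^i)}.$$
All three schemes are unbiased, so the $\chi_t$ are martingale differences. The denominator is at least $\kappa m$ and equals $m+O(\sqrt m)$ in $L^4$. It follows that $E\chi_t^4\le Cm^{-2}$, and that $mE[\chi_t^2\mid\mathcal F_{t-1}]-\gamma_t\to0$ in $L^1$, uniformly.

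For $T\le am$, the martingale central limit theorem [17] gives $\sum\chi_t\Rightarrow N(0,v_\infty)$. The fourth-moment bound also gives $\sum\chi_t^2\to v_\infty$ and $\max|\chi_t|\to0$ in probability. Expanding $\sum\log(1+\chi_t)$ proves (i).

(ii) Fix an epoch $[s,e]$ with $e=s+L$. Use (3.1) with final stage $e$, $\varphi=1$ and forward chains, and denote the functions in it by $f_t^e,g_t^e$. Put $y(k)=H_{e-1}k_e-k$ for the chain with $k_s=k$. Writing $\Delta_j$ for the increment over $I_j$, we have
$$H_{e-1}(\nu_{s,j}-1)=m^{-1}[K\Delta_jy-y(m)]+O(K/m).$$
As in Lemma 4(ii), $y=y^0+y^1$ up to an error whose maximum is $o(\sqrt m)$ in $L^2$, where
$$y^0(k)=\sum_{i\le k}[f_s^e(X_s^i)-1],\qquad y^1(k)=R_s(g_s^e;k)+\sum_{s<t<e}[M_t(f_t^e;k)+R_t(g_t^e;k)].$$
Here we used $M_e(1;k)=0$, and the $L^4$ bounds to pass from convergence in probability to $L^2$. By Lemma 4(i), $\max_k|y^0(k)|$ has $L^2$ norm at most $C\sqrt m$, with $C$ independent of $L$.

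Define
$$G_s=\frac1{mK(K-1)}\sum_j[K\Delta_jy^1-y^1(m)]^2.$$
This variable is $\mathcal F_{e-1}$-measurable, and $EG_s^2\le C_L$. The coefficients $c=K1_{I_j}-1$ satisfy $\langle c\rangle\to0$ and $\langle c^2\rangle\to K-1$, and $\hat\pi_tg_t^e=1$. Errors from different stages are conditionally orthogonal, so (3.6) gives, in $L^1$,
$$E[G_s\mid\mathcal F_{s-1}]=\iota L+\tau_s^2(g_s^e)+\sum_{s<t<e}[\varsigma_t^2(f_t^e)+\tau_t^2(g_t^e)]+o(1).$$
By (2.2), $\|f_t^e-f_t\|+\|g_t^e-g_t\|\le C\varrho^{e-t}$. The quadratic forms are bounded, so the right side equals $\iota L+\sum_{t=s}^{e-1}\gamma_t+O(1)+o(1)$, with $O(1)$ independent of $L$.

In particular $EG_s\le CL+o(1)$. Since $H_{e-1}^{-1}$ is bounded and tends to one, the Cauchy–Schwarz inequality gives
$$E\Big|\frac m{K(K-1)}\sum_j(\nu_{s,j}-1)^2-G_s\Big|\le C\sqrt L+o(1).$$
There are at most $T/L$ epochs, and the $G_s-E[G_s\mid\mathcal F_{s-1}]$ are martingale differences. At most $L$ stages are left over. Therefore
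$$E|\hat v_L-v|\le\frac T{mL}\big(C\sqrt L+o(1)\big)+\frac{C_L\sqrt T+CL}m,$$
which proves (ii). ∎

## 5. Discussion and concluding remarks

Running $K$ separate filters with $m/K$ particles each also gives a $t$-interval, but it divides the population on which the accuracy and stability of each filter depend. Theorem 1 shows that a single filter with $m$ particles already contains $K$ asymptotically independent replicates. They are extracted in one pass over the final array. The result also covers resampling at prescribed times, by merging the intervening stages into one.

Coalescence of ancestral lines is what makes the estimate of [5] collapse and motivates the lags of [21, 23]. In the proof of Theorem 2 it is helpful. By Lemma 8, neighboring particles almost always belong to the same family, and this forces all parts of the array to have the same local statistics.

The results have limits. For stratified and systematic resampling, (A) excludes finite state spaces. Condition (B) is a strong mixing assumption, typically met on compact spaces. Residual resampling is not treated. We do not claim that the range $K=o(m^{1/5})$ is optimal, and Theorem 3 gives no explicit growth rate for $L$.

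## Appendix: Proofs of Lemmas 2, 3 and 5

*Proof of Lemma 2.* A *window* is an interval of labels. Say that an array has *short gaps* for a set $B$ on an event $\Omega$ if, for every $p$, the expected number of windows of length $h$ that miss $B$, counted on $\Omega$, is at most $C_pmh^{-p}$ for all $h$. In that case, for every $\rho<1$ and every $p$,
$$E\Big[1_\Omega\sum_{\text{windows of length }h}\rho^{\,\text{number of entries in }B}\Big]\le C_pmh^{-p}. \tag{A.1}$$
To see this, take $\lfloor\sqrt h\rfloor$ disjoint subwindows of length $\lfloor\sqrt h\rfloor$. Either one of them misses $B$, or the exponent is at least $\lfloor\sqrt h\rfloor$.

We prove by induction on $t$ that, whenever $\pi_t(B)>0$, the array $X_t$ has short gaps for $B$ on $\Omega_{t-1}$ and the array $\hat X_t$ has short gaps for $B$ on $\Omega_t$. The assertion for $\hat X_{t-1}$ and $B=\Gamma_t$, together with (A.1) and Lemma 1, gives Lemma 2 at stage $t$. At stage one all labels are good, and $X_1$ has short gaps because it is i.i.d.

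For $X_t$ with $t>1$, choose $\varepsilon>0$ so that $B'=\{x:q_t(x,B)\ge\varepsilon\}$ has positive $\pi_{t-1}$-measure. Given $\mathcal F_{t-1}$, a window with $n$ parents in $B'$ misses $B$ with probability at most $(1-\varepsilon)^n$. Now apply (A.1).

For $\hat X_t$, we may shrink $B$ so that $w_t\ge\varepsilon$ on it. On $\Omega_t$ each particle has at most $c=2\zeta_t+2$ offspring. A window of $h$ resampled particles thus contains all offspring of at least $h/c-2$ consecutive particles, starting just after the parent of its first entry. Each starting label arises from at most $c$ windows. It therefore suffices to bound the expected number of windows of $X_t$ in which no particle of $B$ has offspring.

Take such a window of length $h\ge9$, and put $\ell=\lfloor\sqrt h\rfloor$ and $r=\lfloor\ell/3\rfloor$. Choose in it intervals $J_1,\dots,J_r$ of length $\ell$ which, with their buffers of length $\ell$, are disjoint. Let $\mathcal E_j$ be the event that $J_j$ contains particles of $B$ and none of them has offspring.

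An interval of length $\varepsilon\le1$ contains a point of $\Pi$ with probability at least $\varepsilon/2$. So $P(\mathcal E_j\mid\mathcal G(J_j,\ell))\le1-\varepsilon/2+\delta(J_j,\ell)$. The other $\mathcal E_{j'}$ are $\mathcal G(J_j,\ell)$-measurable, whence
$$P\Big(\Omega_{t-1}\cap\bigcap_j\mathcal E_j\Big)\le(1-\varepsilon/2)^r+\sum_jE[1_{\Omega_{t-1}}\delta(J_j,\ell)].$$
If no particle of $B$ in the window has offspring, then either all $\mathcal E_j$ occur or some $J_j$ misses $B$. Sum over windows, using Lemma 2 at stage $t$ and the short gaps of $X_t$. The expected number is at most $m(1-\varepsilon/2)^r+C_prm\ell^{-p}$. Since $p$ is arbitrary, the induction is complete. ∎

*Proof of Lemma 3.* We use Móricz's inequality [22]. If $E(\sum_{i\in I}z_i)^4\le\beta(I)^2$ for all intervals $I$, where $\beta\ge0$ is superadditive, then
$$E\max_{I'\subset I}\Big(\sum_{i\in I'}z_i\Big)^4\le C\beta(I)^2.$$

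For the conditionally independent, bounded and centered $\xi_i$, we may take $\beta(I)=C|I|$. For multinomial resampling, given the particles, $\sum_{i\in I}\eta_i$ is a centered sum of $m$ bounded i.i.d. variables. Their total variance is at most $\sum_{i\in I}\omega_t^i\le C|I|$ on $\Omega_t$, so the same choice works.

For the other schemes, the labels that are not interior contribute $O(m^{4/3})$ in total. Let $I$ consist of interior labels. For $i\le j\le k\le l$ in $I$, put $h=\max(j-i,l-k)$. If $h=j-i\ge2$, then $\eta_j\eta_k\eta_l$ is $\mathcal G_i(h')$-measurable, where $h'=\min(h-1,h^*)$. By (3.3),
$$|E[1_{\Omega_{t-1}}\eta_i\eta_j\eta_k\eta_l]|\le CE[1_{\Omega_{t-1}}\delta_i(h')].$$
There are at most $(h+1)|I|$ such quadruples for given $i$ and $h$. The case $h=l-k$ is symmetric. Hence
$$E\Big[1_{\Omega_{t-1}}\Big(\sum_{i\in I}\eta_i\Big)^4\Big]\le C|I|\sum_{i\in I}a_i,\qquad a_i=1+E\Big[1_{\Omega_{t-1}}\Big\{\sum_{h=1}^{h^*}h\,\delta_i(h)+m^2\delta_i(h^*)\Big\}\Big].$$
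Lemma 2 with $p=6$ gives $\sum_ia_i\le Cm$. The function $\beta(I)=(C|I|\sum_{i\in I}a_i)^{1/2}$ is superadditive by the Cauchy–Schwarz inequality. Apply Móricz's inequality in each batch and sum over the batches. ∎

*Proof of Lemma 5.* (i) Put
$$z_i=1_{\Omega_t}\Big[F_i(X_t^{J_i},\#_t^{J_i})-\int F_i(X_t^{J_i},\mathbf n)\Lambda_{\omega_t^{J_i}}(d\mathbf n)\Big].$$
These variables are bounded, and $|E[z_i\mid\mathcal G(J_i,h)]|\le C\delta(J_i,h)$. If $|j-i|\ge h+\ell$, then $z_j$ is $\mathcal G(J_i,h)$-measurable. Lemma 2 with $p=1$ therefore gives
$$E\Big(\sum_{i\le k}z_i\Big)^2\le Cm(h+\ell)+Cm^2/h,$$
where the first term also accounts for windows near the ends of the array. For $h=\lceil\sqrt m\rceil$ this is $o(m^2)$. Since the summands are bounded, the maximum over $k$ is controlled by a fixed finite grid of values of $k/m$. Finally, (3.2) and Lemma 4(i) allow $\omega_t^i$ to be replaced by $\zeta_tw_t(X_t^i)$.

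(ii) Cut the array $X_t$ into blocks $\mathbf x_1,\mathbf x_2,\dots$ of length $\ell$. Let $\mathbf y_r$ be the word formed by the children of $\mathbf x_r$ at stage $t+1$. On $\Omega_t$ its length is at most $C\ell$. By almost additivity, uniformly in $k$,
$$A\big(X_{t+1}^1\cdots X_{t+1}^{N_t(k)}\big)-\mathcal P_tA(X_t^1\cdots X_t^k)=\sum_{r\le k/\ell}[A(\mathbf y_r)-\mathcal P_tA(\mathbf x_r)]+O(m/\ell+\ell).$$
Given $\mathcal F_t$, the $A(\mathbf y_r)$ are independent and bounded, so they may be replaced by their conditional means at a cost of $o_p(m)$. Each conditional mean is a function $F$ of the states and counts in the block, with $\bar F=\mathcal P_tA$. By (i), the sum on the right is $o_p(m)$ for fixed $\ell$. Let $\ell\to\infty$.

Appending a letter changes $A$ by at most $2b$. Lemma 4(i) therefore allows $N_t(k)$ to be replaced by $k$. ∎

## References

[1] Bérard, J., Del Moral, P. and Doucet, A. (2014). A lognormal central limit theorem for particle approximations of normalizing constants. *Electron. J. Probab.* **19**.

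[2] Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. *Ann. Probab.* **10** 1047–1050.

[3] Carpenter, J., Clifford, P. and Fearnhead, P. (1999). Improved particle filter for nonlinear problems. *IEE Proc. Radar Sonar Navig.* **146** 2–7.

[4] Cérou, F., Héas, P. and Rousset, M. (2026). Extended variance estimation in sequential Monte Carlo. arXiv:2612.13796.

[5] Chan, H. P. and Lai, T. L. (2013). A general theory of particle filters in hidden Markov models and some applications. *Ann. Statist.* **41** 2877–2904.

[6] Comets, F. and Janžura, M. (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. *J. Appl. Probab.* **35** 608–621.

[7] Dedecker, J. (1998). A central limit theorem for stationary random fields. *Probab. Theory Related Fields* **110** 397–426.

[8] Del Moral, P. (2004). *Feynman–Kac Formulae.* Springer, New York.

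[9] Douc, R., Cappé, O. and Moulines, E. (2005). Comparison of resampling schemes for particle filtering. arXiv:cs/0507025.

[10] Doucet, A., Pitt, M. K., Deligiannidis, G. and Kohn, R. (2015). Efficient implementation of Markov chain Monte Carlo when using an unbiased likelihood estimator. *Biometrika* **102** 295–313.

[11] Du, Q. and Guyader, A. (2021). Variance estimation in adaptive sequential Monte Carlo. *Ann. Appl. Probab.* **31** 1021–1060.

[12] Flenghi, R. and Jourdain, B. (2023). Central limit theorem for the stratified resampling mechanism. arXiv:2308.02186.

[13] Gerber, M., Chopin, N. and Whiteley, N. (2019). Negative association, ordering and convergence of resampling methods. *Ann. Statist.* **47** 2236–2260.

[14] Gessert, D., Janke, W. and Weigel, M. (2023). Resampling schemes in population annealing: Numerical and theoretical results. arXiv:2305.19994.

[15] Glynn, P. W. and Iglehart, D. L. (1990). Simulation output analysis using standardized time series. *Math. Oper. Res.* **15** 1–16.

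[16] Gordon, N. J., Salmond, D. J. and Smith, A. F. M. (1993). Novel approach to nonlinear/non-Gaussian Bayesian state estimation. *IEE Proc. F* **140** 107–113.

[17] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.

[18] Janati El Idrissi, Y., Le Corff, S. and Petetin, Y. (2022). Variance estimation for sequential Monte Carlo algorithms: A backward sampling approach. arXiv:2204.01401.

[19] Kitagawa, G. (1996). Monte Carlo filter and smoother for non-Gaussian nonlinear state space models. *J. Comput. Graph. Statist.* **5** 1–25.

[20] Lee, A. and Whiteley, N. (2018). Variance estimation in the particle filter. *Biometrika* **105** 609–625.

[21] Mastrototaro, A. and Olsson, J. (2022). Adaptive online variance estimation in particle filters: The ALVar estimator. arXiv:2207.09590.

[22] Móricz, F. (1976). Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* **35** 299–314.

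[23] Olsson, J. and Douc, R. (2019). Numerically stable online estimation of variance in particle filters. *Bernoulli* **25** 1504–1535.

[24] Weigel, M., Barash, L., Shchur, L. and Janke, W. (2021). Understanding population annealing Monte Carlo simulations. arXiv:2102.06611.
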